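# Automorphism groups of Lie algebras of Clifford type, and the maximal symmetry of pseudo H-type algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Furutani and Markina computed the automorphisms of a real pseudo H-type Lie algebra that fix its centre. We determine the whole automorphism group for a larger class, the algebras of Clifford type, over every field of characteristic not 2. We then prove a converse. These groups give a sharp upper bound for dim Aut(𝔫) among all real two-step algebras that are non-singular or whose determinant form is a power of a nondegenerate quadratic form, and equality forces Clifford type. In particular, the H-type algebras are exactly the most symmetric non-singular algebras. Kaplan and Tiraboschi had proved this for two-dimensional centre.

## 1. Introduction

### 1.1 Setting

Let $U,Z$ be non-zero vector spaces of dimensions $n,m$ over a field $K$ with $\operatorname{char}K\ne2$. A *family* is an injective linear map $z\mapsto\omega_z$ from $Z$ to the alternating forms on $U$, such that some $\omega_z$ is nondegenerate. We also view $\omega_z$ as a map $U\to U^*$.

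A family defines a two-step nilpotent Lie algebra $\mathfrak n(\omega)=U\oplus Z^*$ with centre $Z^*$, by $[x,y](z)=\omega_z(x,y)$. We have
$$\operatorname{Aut}\mathfrak n(\omega)=\operatorname{Hom}(U,Z^*)\rtimes G,$$
$$G=\{(A,g)\in GL(U)\times GL(Z):\ \omega_{gz}(Ax,Ay)=\omega_z(x,y)\}.$$
Put $\pi(A,g)=g$ and $G_0=\ker\pi$.

Two families on $Z$ are *isometric* if a linear isomorphism carries $\omega_z$ to $\omega'_z$ for all $z$. Write $\omega^g_z=\omega_{gz}$. Then $g\in\pi(G)$ if and only if $\omega^g$ is isometric to $\omega$. Likewise, $\mathfrak n(\omega')\cong\mathfrak n(\omega)$ if and only if $\omega'$ is isometric to some $\omega^g$.

A real algebra is of *pseudo H-type* if $\omega_z(x,y)=\langle J_zx,y\rangle$ for a nondegenerate symmetric form on $U$, where $J_z^2=-q(z)$ and $q$ is a nondegenerate quadratic form, of signature $(r,s)$ say. It is of *H-type* if both forms are positive definite.

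### 1.2 Previous results

- Riehm [R] and Saal [Sa] determined the automorphisms of H-type algebras; see also [TY].
- Furutani and Markina [FM] computed $G_0$ for all real pseudo H-type algebras, case by case, after classifying these algebras in [FM′].
- Altomani and Santi [AS] decomposed $\operatorname{Lie}G$ for the more general real and complex *extended translation algebras*. They noted that they knew no classification of those algebras up to isomorphism.
- Over general fields, the case $n=4$ is treated in [GS].
- A real algebra is *non-singular* if $\omega_z$ is nondegenerate for all $z\neq0$. Kaplan and Tiraboschi [KT] record the expectation that H-type algebras are the most symmetric non-singular algebras. They bound $\dim\pi(G)$ for all $m$. For $m=2$ they prove that $\dim\operatorname{Aut}\mathfrak n$ is maximal exactly for H-type. Maximality of $\dim\pi(G)$ alone does not characterise H-type [KT, LO].

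### 1.3 New results

**Definition.** A family is of *Clifford type* if there are a nondegenerate quadratic form $q$ on $Z$ and a linear map $\nu:Z\to\operatorname{Hom}(U^*,U)$ with
$$\nu_z\,\omega_z=q(z)\,\mathrm{id}_U.\tag{1}$$

Pseudo H-type algebras are of Clifford type: if $\omega_z=\eta J_z$, take $\nu_z=-J_z\eta^{-1}$. The same formula covers extended translation algebras. The free two-step algebra on four generators is also of Clifford type, with $q$ the Pfaffian.

Let $C=C_0\oplus C_1$ be the Clifford algebra of $q$, with $z^2=q(z)$. Let $\sigma$ be its reversal and $L$ the centre of $C_0$. Letting $z$ act by $\omega_z$ on $U$ and by $\nu_z$ on $U^*$ makes $U\oplus U^*$ a graded $C$-module. So $C_0$ acts on $U$, and each $c\in C_1$ defines a bilinear form $\omega_c:U\to U^*$. Throughout,
$$\delta=2^{\lfloor (m-1)/2\rfloor},\qquad N=n/\delta .$$

For Theorem A, rescale $q$ so that $q(e)=1$ for some $e\in Z$. Put $\tau(u)=e\sigma(u)e$ for $u\in C_0$, and $\iota(z)=eze$ for $z\in Z$. Let $GO(q)$ be the group of similitudes and $GO^+(q)$ the subgroup acting trivially on $L$. These groups coincide for odd $m$. For even $m$, the other coset is $\iota\,GO^+(q)$.

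**Theorem A.** *Let $\omega$ be of Clifford type over $K$. Its isometry class is determined by a nonsingular skew-hermitian form $h$ over $(C_0,\tau)$ on $U$, and the following hold.*

1. *$G_0$ is the unitary group of $h$. Over $\bar K$ it becomes the group below, where $N_++N_-=N$.*

| $m \bmod 8$ | 1, 3 | 5, 7 | 2 | 6 | 0, 4 |
|---|---|---|---|---|---|
| group | $Sp_N$ | $O_N$ | $Sp_{N_+}\times Sp_{N_-}$ | $O_{N_+}\times O_{N_-}$ | $GL_{N/2}$ |

2. *$\pi(G)\subset GO(q)$. The spinor norm extends to a homomorphism*
$$\operatorname{sn}:GO^+(q)\to (L^{\tau})^\times/\{\tau(l)l:l\in L^\times\}$$
*such that, for $g\in GO^+(q)$,*
$$g\in\pi(G)\iff \operatorname{sn}(g)h\cong h,\qquad \iota g\in\pi(G)\iff \operatorname{sn}(g)h^\iota\cong h .$$
*Here $h^\iota$ is the twist of $h$ by $u\mapsto eue$.*

3. *A second Clifford-type family for $q$, with form $h'$, gives an isomorphic Lie algebra if and only if $h'\cong\operatorname{sn}(g)h$ or $h'\cong\operatorname{sn}(g)h^\iota$ for some $g\in GO^+(q)$.*

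Now let $K=\mathbb R$ and let $q$ have signature $(r,s)$. Take an orthonormal basis $z_1,\dots,z_m$ whose first $r$ vectors are positive. Put $\varepsilon_+=z_1\cdots z_r$ and $\varepsilon_-=z_{r+1}\cdots z_m$. Call $(r,s)$ *chiral* if $r\equiv s\equiv1$ or $r\equiv s\equiv 3\pmod4$. Define three integers:

- $a$ is the signature (positive minus negative index) of the symmetric form $\omega_{\varepsilon_+}$, if $r\equiv3\pmod 4$;
- $b$ is the signature of $\omega_{\varepsilon_-}$, if $s\equiv3\pmod4$;
- $\chi=\operatorname{tr}(\varepsilon_+\varepsilon_-|_U)$, if $(r,s)$ is chiral.

Each is set to $0$ when its condition fails.

**Theorem B.** *Let $\omega$ be a real family of Clifford type for $q$.*

1. *The numbers $(n,a,b,\chi)$ determine $\omega$ up to isometry. The group $G_0$ is as follows, where $N_\pm=(n\pm\chi)/(2\delta)$ and the columns give $r-s \bmod 8$.*

| $m\bmod 8$ | $0$ | $\pm1$ | $\pm2$ | $\pm3$ | $4$ |
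|---|---|---|---|---|---|
| 1, 3 | | $Sp(N,\mathbb R)$ | | $Sp(k,l)$ | |
| 5, 7 | | $O(k,l)$ | | $O^*(N)$ | |
| 2 | $\prod_\pm Sp(N_\pm,\mathbb R)$ | | $Sp(N/2,\mathbb C)$ | | $\prod_\pm Sp(k_\pm,l_\pm)$ |
| 6 | $\prod_\pm O(k_\pm,l_\pm)$ | | $O(N/2,\mathbb C)$ | | $\prod_\pm O^*(N_\pm)$ |
| 0, 4 | $GL(N/2,\mathbb R)$ | | $U(k,l)$ | | $GL(N/4,\mathbb H)$ |

*The sums $k+l$ and $k_\pm+l_\pm$ are fixed by Theorem A(1). For each factor that is present,*
$$\frac{k-l}{k+l}=\frac{a+b}{n},\qquad \frac{k_\pm-l_\pm}{k_\pm+l_\pm}=\frac{a\mp b}{n\pm\chi}.$$

2. *$GO(q)$ acts on the triples $(a,b,\chi)$ through its component group. The reflection in a positive vector gives $(-a,b,-\chi)$, and the reflection in a negative vector gives $(a,-b,-\chi)$. If $r=s$, the swap $z_i\leftrightarrow z_{r+i}$ gives $(-b,-a,\chi)$. The group $\pi(G)$ is the stabiliser of the triple. For fixed $q$ and $n$, the orbit of the triple classifies the Lie algebra.*

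3. *For a pseudo H-type algebra, $b=\chi=0$. If $a=0$, then $\pi(G)=GO(q)$. If $a\ne0$, then $\pi(G)=\mathbb R_{>0}\times O^+(r,s)$, where $O^+(r,s)$ is the subgroup preserving the orientation of maximal positive subspaces.*

4. *If $q$ is definite, then $\mathfrak n(\omega)$ is of H-type.*

The main table of [FM] is the pseudo H-type case of part 1. The arXiv version of [FM, §3.2] also states that, modulo dilations, the image on the centre is always $O(r,s)$. By part 3, this is true precisely when $a=0$ and $r\ne s$. The exception with $s=0$ was already known [Sa, TY].

Our main result assumes no Clifford relation. Put
$$f(t)=\begin{cases}t(t+1)/2,& m\equiv1,2,3\\ t(t-1)/2,& m\equiv5,6,7\\ t^2/4,& m\equiv 0,4\end{cases}\pmod 8 .$$

**Theorem C.** *Let $\omega$ be a real family with $m\ge3$ satisfying one of the following:*

- **(N)** *$\omega$ is non-singular; in this case put $(r,s)=(m,0)$.*
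- **(Q)** *$\det\omega_z$ is a constant times a power of a nondegenerate quadratic form $q$ of signature $(r,s)$.*

*Let $F=2f(N/2)$ if $m\equiv2\pmod4$ and $r,s$ are even, and $F=f(N)$ otherwise. Then $\dim G_0\le F$ and*
$$\dim\operatorname{Aut}\mathfrak n(\omega)\le nm+1+\binom m2+F.\tag{2}$$
*Equality holds in (2) if and only if $\omega$ is of Clifford type and, when $(r,s)$ is chiral, $\chi=\pm n$.*

**Corollary D.** *Let $m\ge3$.*

1. *Among non-singular algebras with given $(n,m)$, those with automorphism group of maximal dimension are exactly the H-type algebras.*
2. *In non-chiral signature, a pseudo H-type algebra maximises $\dim\operatorname{Aut}$ among all real algebras with the same determinant form. The maximisers are exactly those of Clifford type.*

To my knowledge, Corollary D(1) was open for $m\ge 3$. Both classes in Theorem C are large. Condition (N) is open, and (Q) passes from $\omega$ to $\begin{pmatrix}0&\omega\\ \omega&\psi\end{pmatrix}$ for any alternating forms $\psi_z$ linear in $z$.

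## 2. Proof of Theorem A

The passage to hermitian modules follows the method used for compositions of quadratic forms [R, Sh]. The map sn is a variant of the norm on the extended Clifford group [KMRT, §13].

### 2.1 Uniqueness of $q$

Equation (1) is an identity of polynomial matrices. Hence $\nu_z=q(z)\omega_z^{-1}$ is skew, $\omega_z\nu_z=q(z)$, and $\det\omega$ divides $q^n$.

For $m\ge2$, the squarefree part of $\det\omega$ is $q$. This is clear if $q$ is irreducible, in particular if $m\ge3$. The only possible exception is $q=t_1t_2$ with $\det\omega=ct_1^n$. Write $\omega=t_1\omega_1+t_2\omega_2$ and $\nu=t_1\nu_1+t_2\nu_2$. Then $\omega_1$ is invertible, and
$$\nu_1\omega_1=0,\qquad \nu_1\omega_2+\nu_2\omega_1=1,\qquad \nu_2\omega_2=0.$$
These equations force $\omega_2=0$, contrary to injectivity.

So $q$ is unique up to a scalar (trivially so for $m=1$), and $\pi(G)\subset GO(q)$.

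### 2.2 The hermitian form

Each $z$ is skew for the natural symmetric pairing on $U\oplus U^*$. Therefore, for $u,v\in C_0$ and $c\in C_1$,
$$\omega_c(ux,vy)=\omega_{\sigma(v)cu}(x,y),\qquad \omega_c(y,x)=-\omega_{\sigma(c)}(x,y).\tag{3}$$
In particular, the symplectic form $\beta=\omega_e$ satisfies
$$\beta(ux,y)=\beta(x,\tau(u)y),\qquad \omega_z(x,y)=\beta(ez\cdot x,y).\tag{4}$$

Conversely, take a $C_0$-module with a symplectic form satisfying the first identity in (4). The second identity defines alternating forms, because $\tau(ez)=ez$. They satisfy (1) with $\nu_z=ze\,\beta^{-1}$.

The elements $ez$ generate $C_0$ and act as $\omega_e^{-1}\omega_z$. So isometries of families are exactly the $C_0$-linear isometries of $\beta$.

Let $\operatorname{sc}:C_0\to K$ be the scalar part, a nondegenerate $\tau$-invariant trace. The formula $\beta(ux,y)=\operatorname{sc}(u\,h(x,y))$ identifies these forms $\beta$ with the nonsingular skew-hermitian forms $h$ over $(C_0,\tau)$. Thus $G_0$ is the unitary group of $h$.

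### 2.3 The type of $G_0$

The algebra $C_0$ is the Clifford algebra of $(e^\perp,-q)$ on the generators $ez$, and $\tau$ is its reversal. Hence the dimension of its $\tau$-symmetric part minus that of its $\tau$-skew part is
$$\sum_j\binom{m-1}{j}(-1)^{j(j-1)/2}=2^{m/2}\sin\frac{m\pi}4.\tag{5}$$

Over $\bar K$, the algebra $C_0$ is $M_\delta$ for odd $m$ and $M_\delta\times M_\delta$ for even $m$. In the even case $L$ is spanned by $1$ and the monomial of degree $m-1$. So $\tau$ exchanges the two factors exactly when $4\mid m$. In that case $U=(S\otimes W)\oplus(S^*\otimes W^*)$ with $\dim S=\delta$, and the group is $GL(W)$.

In the other cases $\tau$ is adjoint, on each factor $\operatorname{End}S$, to a form $\beta_S$. By (5), this form is symmetric for $m\equiv1,2,3$ and skew for $m\equiv5,6,7\pmod8$. The corresponding component of $U$ is $S\otimes W$ with $\beta=\beta_S\otimes\gamma$, where $\gamma$ has the opposite symmetry to $\beta_S$. Its automorphism group is that of $\gamma$. This proves part 1.

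### 2.4 The action on the centre

For $g\in GO(q)$ with multiplier $\mu$, put
$$\hat g(w_1\cdots w_j)=\mu^{-\lfloor j/2\rfloor}\,gw_1\cdots gw_j\qquad(w_i\in Z).$$
This is well defined: it is the automorphism induced by the isometry $g/\sqrt\mu$ on $C_0$, and $\sqrt\mu$ times that automorphism on $C_1$.

The family $\omega^g$ satisfies (1) with $\mu^{-1}\nu_{gz}$. For this family $u\in C_0$ acts as $\hat g(u)$, and $(\omega^g)_c=\omega_{\hat g(c)}$. In particular $\omega^\iota$ corresponds to $h^\iota$.

**Lemma 1.** *For $g\in GO^+(q)$ there are $p\in C_0^\times$ and $\lambda\in (L^\tau)^\times$ such that*
$$\sigma(p)\,g(z)\,p=z\lambda\quad\text{for all }z\in Z.\tag{6}$$
*The class $\operatorname{sn}(g)$ of $\lambda$ modulo $\{\tau(l)l\}$ depends only on $g$. The map $\operatorname{sn}$ is a homomorphism extending the spinor norm, and $\operatorname{sn}(t\cdot\mathrm{id})=t$.*

*Proof.* By the Skolem–Noether theorem, $\hat g(u)=pup^{-1}$ on $C_0$ for some $p$. Since $\hat g$ commutes with $\sigma$, we have $\sigma(p)p\in L$. Hence $\Phi(c)=\sigma(p)\hat g(c)p$ is a $C_0$-bimodule automorphism of $C_1$.

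Write $\Phi(e)=e\lambda$. Applying $\Phi$ to $eu=(eue)e$ gives $e\lambda u=eu\lambda$. So $\lambda\in L^\times$ and $\Phi(c)=c\lambda$ for all $c\in C_1$. Since $\sigma$ fixes $\Phi(e)$, we get $\tau(\lambda)=\lambda$.

Any solution of (6) satisfies $g(e)^{-1}g(z)=p(ez)p^{-1}$, which determines $p$ up to $L^\times$. Replacing $p$ by $pl$ multiplies $\lambda$ by $\tau(l)l$.

Solutions for $g_1$ and $g_2$ give the solution $(p_1p_2,\lambda_1\lambda_2)$ for $g_1g_2$. If $g$ is conjugation by $p=w_1\cdots w_{2j}$, then $\lambda=\prod q(w_i)$. For a scalar $g$, take $p=1$. ∎

By (3) and (6),
$$\omega_{gz}(px,py)=\omega_z(\lambda x,y).$$
So $\omega^g$ corresponds, up to isometry, to $\lambda h$. Likewise $\omega^{\iota g}=(\omega^\iota)^g$ corresponds to $\lambda h^\iota$. Parts 2 and 3 follow. Explicitly, the lifts of $g$ to $G$ are the pairs $(pB,g)$ with $B$ a $C_0$-linear map satisfying $\lambda h(Bx,By)=h(x,y)$. ∎

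**Remark.** In characteristic $0$, Clifford type descends from field extensions. Indeed, $q$ can be read off from $\det\omega$, and (1) is linear in $\nu$. So Theorem A applies to every rational form of a pseudo H-type algebra, that is, to the Mal'cev algebra of every lattice in the corresponding group.

The spinor condition matters there. For the octonionic H-type algebra over $\mathbb Q$, we have $m=7$, $n=8$ and $C_0=\operatorname{End}U$. Hence $\lambda h\cong h$ only for squares $\lambda$, and $GO(q)/\pi(G)\cong\mathbb Q^\times/\mathbb Q^{\times2}$.

## 3. Proof of Theorem B

The table is the alternating counterpart of the R-symmetry tables for supersymmetry algebras; compare [GM].

**Part 1.** Replacing $q$ by $-q$ exchanges $a$ and $b$ up to sign, and preserves $\chi$ up to sign. So we may assume $r\ge1$, and that $r\equiv3\pmod4$ if either of $r,s$ is.

The algebra $C_0$ is a matrix algebra over $\mathbb R\oplus\mathbb R,\ \mathbb R,\ \mathbb C,\ \mathbb H,\ \mathbb H\oplus\mathbb H$ for $r-s\equiv0,\pm1,\pm2,\pm3,4\pmod 8$ respectively [LM, I.4]. It has two $\tau$-stable factors exactly in the chiral case. There $\varepsilon=\varepsilon_+\varepsilon_-$ is central with $\varepsilon^2=1$, and its eigenspaces $U_\pm$ have dimensions $(n\pm\chi)/2$.

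If $\tau$ exchanges two factors, then $h$ is hyperbolic and determined by $n$, and $G_0$ is a general linear group.

On a $\tau$-stable simple factor, hermitian Morita equivalence [Kn, I.9] identifies $h$ with a bilinear or sesquilinear form over $\mathbb R$, $\mathbb C$ or $\mathbb H$. Its kind is dictated by Theorem A(1). This gives the table.

Such forms are classified by rank, except for those with groups $O(k,l)$, $U(k,l)$ and $Sp(k,l)$. These entries occur exactly when $m\pm(r-s)\equiv6\pmod8$ for some sign. Under our normalisation this means $r\equiv3\pmod 4$.

So suppose $r\equiv3\pmod4$. Then $\sigma(\varepsilon_+)=-\varepsilon_+$ and $z_i\varepsilon_+z_i=\varepsilon_+$ for all $i$. By (3), the nondegenerate form $\omega_{\varepsilon_+}$ is symmetric and invariant under the finite group $\Gamma$ generated by the $z_iz_j$. This group spans $C_0$. Together with the module structure, $\omega_{\varepsilon_+}$ determines $\omega$.

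Write $U=U'\perp U''$, where $U'$ and $U''$ are submodules on which $\omega_{\varepsilon_+}$ is positive and negative definite. Any two positive definite $\Gamma$-invariant forms on a module are related by a module automorphism. So $\omega$ is determined by the multiplicities $k,l$ of each simple module in $U',U''$. These multiplicities are the indices in the table.

If $C_0$ is simple, they are determined by $n$ and $a$. Otherwise $s\equiv3\pmod4$ and $\varepsilon_-=-\varepsilon_+\varepsilon$, so $\omega_{\varepsilon_+}$ has signature $(a\mp b)/2$ on $U_\pm$. This proves part 1.

**Part 2.** The invariants of $\omega^g$ are the relevant signatures of $\omega_{\hat g(\varepsilon_\pm)}$ and the trace of the involution $\hat g(\varepsilon)$. They are locally constant in $g$, and the listed maps generate the component group.

A coordinate reflection changes the sign of exactly one of $\varepsilon_\pm$. The swap has $\mu=-1$. It sends $\varepsilon_\pm$ to $-\varepsilon_\mp$ when $r\equiv3\pmod 4$, and it sends $\varepsilon$ to $(-1)^r\varepsilon_-\varepsilon_+=\varepsilon$. Now apply part 1.

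**Part 3.** If $s=0$, then $b=\chi=0$ by definition. Otherwise take $w$ with $q(w)=-1$, and let $g$ be the reflection in $w$. Since $-J_wJ_zJ_w=J_{gz}$, we have $(J_w,g)\in G$. So $b=\chi=0$ by part 2. The stabiliser of $(a,0,0)$ is as stated.

**Part 4.** Take $q$ positive and $e=z_1$. The operators $T_i=ez_i$, for $i\ge2$, satisfy $T_i^2=-1$ and $\beta(T_ix,T_iy)=-\beta(x,y)$.

Choose a $\Gamma$-invariant Euclidean product and write $\beta(x,y)=(Px,y)$. Then $P$ is skew and anticommutes with each $T_i$. So $J=P(-P^2)^{-1/2}$ is a complex structure anticommuting with each $T_i$.

Put $\langle x,y\rangle=((-P^2)^{1/2}x,y)$ and $J_z=J\circ ez$. Then $\omega_z(x,y)=\langle J_zx,y\rangle$ and $J_z^2=-(ze)(ez)=-q(z)$. ∎

## 4. Odd maps into matrices

Let $\rho$ be the Radon–Hurwitz function:
$$\rho(2^j\cdot\text{odd})=2j+1,\ 2j,\ 2j,\ 2j+2\quad\text{for } j\equiv0,1,2,3\pmod4 .$$

All maps in this section are continuous. An odd map $S^{k-1}\to GL_d$ trivialises $d$ copies of the tautological line bundle over $\mathbb{RP}^{k-1}$, or of its complexification. Adams's computation of the K-theory of $\mathbb{RP}^{k-1}$ [A, §7] therefore gives two facts.

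- **(A1)** If there is an odd map $S^{k-1}\to GL_d(\mathbb C)$, then $2^{\lfloor(k-1)/2\rfloor}$ divides $d$.
- **(A2)** If there is an odd map $S^{k-1}\to GL_d(\mathbb R)$, then $k\le\rho(d)$.

The next argument is in the style of Adams, Lax and Phillips [ALP].

**Lemma 2.** *Let $\varphi:S^{k-1}\to GL_d(\mathbb C)$ be odd. If its values are skew-symmetric, then $k+2\le\rho(2d)$. If they are symmetric, then $k+6\le\rho(8d)$.*

*Proof.* Extend $\varphi$ to $\mathbb R^k$ by positive homogeneity.

Suppose $Q_z$ is an odd family of real skew $D\times D$ matrices, invertible for $z\ne0$. Suppose it anticommutes with $j$ pairwise anticommuting orthogonal complex structures $I_1,\dots,I_j$. Then $X=t_0+\sum t_iI_i+Q_z$ satisfies $X^TX=|t|^2+Q_z^TQ_z$. So $X$ is invertible for $(t,z)\neq0$, and (A2) gives $k+j+1\le\rho(D)$.

The real-linear operator $P_zv=\varphi(z)\bar v$ on $\mathbb C^d$ anticommutes with $i$ and has the same symmetry as $\varphi$. In the skew case take $Q_z=P_z$ and $I_1=i$.

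In the symmetric case work on $\mathbb C^d\otimes_{\mathbb R}\mathbb H$. Let $L_1,L_2,L_3$ and $R_1,R_2,R_3$ be the left and right multiplications by the quaternion units. Take $Q_z=P_z\otimes L_1$ and the five complex structures
$$1\otimes L_2,\quad 1\otimes L_3,\quad i\otimes L_1R_1,\quad i\otimes L_1R_2,\quad i\otimes L_1R_3 .\qquad∎$$

Let $m\equiv2\pmod4$ and $2d\ge m$. By Bott periodicity [B], maps $\varphi:S^{m-1}\to GL_d(\mathbb C)$ are classified up to homotopy by an integer $\deg\varphi$. It is additive under pointwise products.

The degree is detected by the Chern class $c_{m/2}$ of the associated bundle on $S^m$, so complex conjugation multiplies it by $(-1)^{m/2}=-1$. Conjugate transposition is homotopic to inversion. Hence
$$\deg\bar\varphi=-\deg\varphi,\qquad \deg\varphi^T=\deg\varphi.\tag{7}$$

**Lemma 3.** *Let $m\ge 3$ and let $\varphi:S^{m-1}\to GL_d(\mathbb C)$ be odd. Then $\delta\mid d$, and the following hold.*

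1. *Suppose $d=\delta$. If $\varphi$ is symmetric, then $m\equiv1,2,3\pmod8$. If $\varphi$ is skew, then $m\equiv5,6,7\pmod8$.*
2. *Suppose $m\equiv2\pmod4$ and $\deg\varphi=0$. Then $2\delta\mid d$. If moreover $m\equiv6\pmod8$ and $\varphi$ is symmetric, then $d\ge4\delta$.*

*Proof.* Divisibility by $\delta$ is (A1).

(1) Write $\delta=2^l$, so that $m\in\{2l+1,2l+2\}$. For $l\equiv0,1,2,3\pmod4$ respectively, Lemma 2 bounds $m$ by

- $2l+2,\ 2l+1,\ 2l,\ 2l$ in the symmetric case;
- $2l,\ 2l,\ 2l+2,\ 2l+1$ in the skew case.

The claim follows.

(2) The degree is defined because $2d\ge 2\delta=2^{m/2}\ge m$. Since $\varphi$ is null-homotopic, it extends over a hemisphere of $S^m$, and then to an odd map on $S^m$. Now (A1) gives $2\delta\mid d$.

Let $m\equiv6\pmod 8$ and let $\varphi$ be symmetric. The invertible symmetric matrices form the space $GL_d(\mathbb C)/O_d(\mathbb C)$. Since $d\ge m$, Bott periodicity gives $\pi_{m-2}(O_d(\mathbb C))=0$. So $\varphi=\psi\psi^T$ for some $\psi:S^{m-1}\to GL_d(\mathbb C)$.

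By (7), $2\deg\psi=0$. Thus $\varphi$ is null-homotopic through invertible symmetric matrices, and it extends to an odd symmetric map on $S^m$. Lemma 2 gives $m+7\le\rho(8d)$. Since $\rho(16\delta)=m+6$, we have $d\ne2\delta$. ∎

## 5. Small equivariant families

In this section "spin module" means a half-spin module when $m$ is even. In both parities its dimension is $\delta$.

**Lemma 4.** *Let $m\ge3$, and let $q$ be the standard quadratic form on $\mathbb C^m$. Let $S,S'$ be $\operatorname{Spin}(m,\mathbb C)$-modules of dimension $d$. Let $M:\mathbb C^m\to\operatorname{Hom}(S,S')$ be linear and equivariant, with $\det M\not\equiv0$. Suppose that $d=\delta$, or that $m\ge6$ and $d=2\delta$. Then $q(z)M_z^{-1}$ is linear in $z$.*

*Proof.* The polynomial $\det M$ is invariant, so it is a constant times a power of $q$. Thus $M_{z_i}$ is invertible for an orthonormal basis $(z_i)$. The element $-1\in\operatorname{Spin}(m,\mathbb C)$ acts trivially on $\mathbb C^m$, so each $M_z$ respects its eigenspaces.

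Suppose the $+1$-eigenspace of $-1$ in $S$ is non-zero. The group of diagonal matrices in $SO(m)$ acts on it. Let $\theta_i$ be the character of this group on $z_i$. The operator $M_{z_j}^{-1}M_{z_i}$ maps the weight space of a character $\theta$ onto that of $\theta\theta_i\theta_j$. The products $\theta_i\theta_j$ generate a group of order $2^{m-1}$ for odd $m$ and $2^{m-2}$ for even $m$. In both cases the order is $\delta^2$. So $d\ge\delta^2$, which contradicts the hypothesis.

Hence all weights of $S$ and $S'$ have coordinates in $\frac12+\mathbb Z$. Each Weyl orbit of such weights has at least $\delta$ elements, obtained by sign changes. If $d=\delta$, the modules are therefore irreducible and minuscule, so they are spin modules.

Let $m\ge6$, so that the rank is at least $3$. Suppose a constituent has highest weight $\lambda$ with $\lambda_1\ge\frac32$. Then one of its weights $\lambda$ and $\lambda-(1,1,0,\dots,0)$ has coordinates whose absolute values are not all equal. The orbit of that weight has at least $3\delta$ elements, which is impossible. So in all cases $S$ and $S'$ are sums of spin modules. In particular $S$ is a $C_0$-module.

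For a spin module $\Sigma$, the product $\mathbb C^m\otimes\Sigma$ is the sum of the spin module $C_1\otimes_{C_0}\Sigma$ and the Cartan product, which is not a spin module. Therefore $M_zx=\Phi(z\otimes x)$ for some linear map $\Phi:C_1\otimes_{C_0}S\to S'$. This map is bijective because $M_{z_1}$ is. Hence $q(z)M_z^{-1}=z\cdot\Phi^{-1}$. ∎

## 6. Proof of Theorem C

Fix a real $e\in Z$ with $\omega_e$ nondegenerate, and put $T_z=\omega_e^{-1}\omega_z$. These operators are self-adjoint for $\omega_e$, and $T_e=1$. We regard $U$ and $V=U\otimes\mathbb C$ as modules for the operators $T_z$.

The group $G_0$ consists of the module automorphisms preserving $\omega_e$. Its dimension equals the complex dimension of the corresponding group for $V$.

Put $Z_0=Z$ in case (N), and $Z_0=\mathbb R^r\oplus i\mathbb R^s\subset Z\otimes\mathbb C$ in case (Q). Then $T_z$ is invertible for $0\ne z\in Z_0$. So every submodule $S\subset V$ gives an odd map $\varphi_S(z)=T_z|_S$ on the unit sphere of $Z_0$.

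### Step 1. Reduction to semisimple modules

This step extends a construction of [KT] for $m=2$. We claim that the closure of the $Sp(\omega_e)$-orbit of $\omega$ contains some $\omega'$ whose module is semisimple.

Argue by induction on $n$. Let $W\subset U$ be a simple submodule. Its $\omega_e$-orthogonal $W^\perp$ is a submodule, so $W$ is nondegenerate or totally isotropic. In the first case, split off $W$.

In the second case, write $U=W\oplus X\oplus W'$, where $W^\perp=W\oplus X$ and $W'$ is isotropic and orthogonal to $X$. Pull $\omega$ back by the symplectic maps $\operatorname{diag}(t^{-1},1,t)$. Since $\omega_z(W,W^\perp)=0$, the limit as $t\to0$ exists. It retains only the pairings on $W\times W'$ and $X\times X$. The limit module is the direct sum of $W$, its dual $W'$, and $X$. Apply induction to $X$.

We have $\det\omega'=\det\omega$, so $\omega'$ satisfies the same hypothesis, (N) or (Q). If $V$ is not semisimple, then $\omega'$ lies in the boundary of the complex orbit $GL(V)\cdot\omega$. Its stabiliser then has strictly larger dimension.

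It therefore suffices to prove $\dim G_0\le F$ when $V$ is semisimple. Once this is done, equality will force $V$ to be semisimple.

### Step 2. The bound $f(N)$

Let $V$ be semisimple. For a simple constituent $S$, let $S^\vee$ be the dual space with the transposed operators. Call the sum of the isotypic components of $S$ and $S^\vee$ a *block*. Distinct blocks are orthogonal, so the complex group is the product of the groups of the blocks.

Let $d=\dim S$, let $k$ be the multiplicity of $S$, and let $t\delta$ be the dimension of the block. By Schur's lemma there are three possibilities.

- **(GL)** $S\not\cong S^\vee$. The group is $GL_k$, and $t=2kd/\delta$.
- **(Sp)** The $T_z$ are self-adjoint for a nondegenerate symmetric form $\beta_S$ on $S$. The group is $Sp_k$ with $k$ even, and $t=kd/\delta$.
- **(O)** The $T_z$ are self-adjoint for a nondegenerate skew form $\beta_S$ on $S$. The group is $O_k$, and $t=kd/\delta$.

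In the last two cases, $\beta_S\varphi_S$ is an odd map into symmetric or skew matrices respectively.

Let $\Delta$ be the dimension of the group of the block. We claim that
$$\Delta\le f(t),\quad\text{with equality only if } d=\delta.\tag{8}$$

By Lemma 3, $\delta\mid d$. There are three cases.

- If $d=\delta$ and $S$ is self-dual, Lemma 3(1) gives $\Delta=f(t)$.
- If $d=\delta$ and $S$ is not self-dual, then $\Delta=t^2/4$.
- If $d\ge2\delta$, then $\Delta<t^2/4$. Indeed, $\Delta\le t^2/16$ in case (GL), and $\Delta<k^2\le t^2/4$ in cases (Sp) and (O).

In the last two cases $t\ge2$, so $t^2/4\le f(t)$. This proves (8).

The function $f$ is superadditive, so $\dim G_0\le f(N)$. Equality forces $d=\delta$ for every constituent.

### Step 3. The sharper bound

Suppose that $m\equiv2\pmod4$ and that $r,s$ are even. Then $m\ge6$. Put $\tilde f(t)=2f(t/2)$, which is again superadditive. With $y=t/2$, it equals $y(y+1)$ for $m\equiv2\pmod 8$ and $y(y-1)$ for $m\equiv6\pmod8$.

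Complex conjugation on $V$ permutes the blocks. By (8), two distinct conjugate blocks of total dimension $t\delta$ contribute at most $\tilde f(t)$, with equality only if $d=\delta$.

Now consider a block that is stable under conjugation. In conjugate bases,
$$\varphi_{\bar S}(z)=\overline{\varphi_S(\bar z)}.$$
The map $z\mapsto\bar z$ preserves the orientation of $Z_0$, because $s$ is even. So $\deg\varphi_{\bar S}=-\deg\varphi_S$ by (7). On the other hand, $\bar S$ is isomorphic to $S$ or to $S^\vee$, so (7) also gives $\deg\varphi_{\bar S}=\deg\varphi_S$. Hence $\deg\varphi_S=0$, and $d\ge2\delta$ by Lemma 3(2).

If $m\equiv2\pmod8$, Step 2 now gives $\Delta<y^2<\tilde f(t)$.

If $m\equiv6\pmod8$, we treat the types separately.

- In case (GL) we have $y\ge2k$. In case (Sp), Lemma 3(2) applied to $\beta_S\varphi_S$ gives $d\ge4\delta$, so again $y\ge 2k$. In both cases $\Delta\le k^2\le y^2/4<y(y-1)$.
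- In case (O) we have $y\ge k$, so $\Delta=k(k-1)/2\le y(y-1)$. Equality forces $y=k=1$, and so $d=2\delta$.

Summing over the blocks gives $\dim G_0\le\tilde f(N)=F$.

We have now shown, in all cases:

> $\dim G_0\le F$. If equality holds, then $V$ is semisimple, and each simple constituent has dimension $\delta$, or has dimension $2\delta$ with $m\ge6$.

### Step 4. The image on the centre

The group $\pi(G)$ contains the positive scalars and preserves $\det\omega$ up to positive factors. In case (Q) it follows that $\pi(G)\subset GO(q)$.

In case (N) we argue as in [KT, Theorem 2.1]. The function $|\det\omega|^{1/n}$ is comparable to a norm, so the subgroup of $\pi(G)$ preserving it is bounded. That subgroup therefore preserves a positive definite form $q$. Again $\pi(G)\subset GO(q)$.

Hence $\dim\pi(G)\le1+\binom m2$, and (2) follows.

### Step 5. Equality implies Clifford type

Assume equality in (2). Then $\dim G_0=F$, and the image of the complexification of $G$ contains $SO(q,\mathbb C)$.

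Regard $\omega:Z\otimes\mathbb C\to\operatorname{Hom}(V,V^*)$ as a representation of the Kronecker quiver with $m$ arrows. Since $V$ is semisimple, this representation is isomorphic to a direct sum of representations $z\mapsto T_z|_S\in\operatorname{Hom}(S,S)$ with $S$ simple. Each summand is indecomposable: because $T_e=1$, its endomorphisms are scalars.

Twisting by $g\in SO(q,\mathbb C)$ preserves the isomorphism class of the sum. By the Krull–Schmidt theorem, it permutes the finitely many classes of summands. The group $SO(q,\mathbb C)$ is generated by divisible subgroups, so it has no proper subgroup of finite index. Hence it fixes every class.

So for each $S$, the algebraic group
$$\{(A,A',g)\in GL(S)\times GL(S)\times SO(q,\mathbb C):\ T_{gz}A=A'T_z\text{ on }S\text{ for all }z\}$$
maps onto $SO(q,\mathbb C)$. Since $\mathfrak{so}(m,\mathbb C)$ is semisimple, the induced surjection of Lie algebras splits. Integrating a splitting gives two actions of $\operatorname{Spin}(m,\mathbb C)$ on $S$ for which $z\mapsto T_z|_S$ is equivariant.

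By the conclusion of Step 3, Lemma 4 applies. Thus $q(z)T_z^{-1}$ is linear on each $S$, and hence on $V$. So $\nu_z=q(z)\omega_z^{-1}$ is linear, and $\omega$ is of Clifford type.

### Step 6. The converse

Let $\omega$ be of Clifford type. By §2.1, its quadratic form is definite in case (N) and proportional to the given $q$ in case (Q). Theorem B(2) gives $\dim\pi(G)=1+\binom m2$.

By Theorem A(1), $\dim G_0=f(N)$ if $m\not\equiv2\pmod4$. If $m\equiv2\pmod4$, then $\dim G_0=f(N_+)+f(N_-)$. When $r,s$ are even we have $N_+=N_-$, so this equals $F$. In the chiral case it equals $f(N)-N_+N_-$, which is $F$ exactly when $\chi=\pm n$. ∎

**Proof of Corollary D.** If $\omega$ is non-singular, the real matrices $t+\omega_z$ are invertible for $(t,z)\ne0$. So $m+1\le\rho(n)$ by (A2). By the Hurwitz–Radon theorem there is an H-type algebra with the same $(n,m)$, and it attains the bound (2). Every non-singular algebra attaining the bound is of Clifford type with definite $q$, hence of H-type by Theorem B(4). This proves part 1. Part 2 is case (Q) of Theorem C. ∎
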